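# No-signaling principle and the light cone of $\mathcal{PT}$-symmetric quantum mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $\mathcal{PT}$-symmetric quantum mechanics, the $\mathcal{CPT}$ inner product makes the evolution unitary and forbids signaling between uncoupled observers. Here we treat observers at distance $r$ who are joined by a medium with bounded nearest-neighbor interactions, and we determine how fast they can signal. For every positive metric, a signal needs a time of order $\ln^2 r$ on a chain and of order $\ln r$ in higher dimensions. Both orders are attained. We construct Hamiltonians with unbroken $\mathcal{PT}$ symmetry that carry a qubit from Alice to Bob in these times, with probability arbitrarily close to one and without postselection. In Hermitian theory the same task takes a time proportional to $r$. The $\mathcal{CPT}$ prescription therefore always gives a light cone, but not in general a finite signal velocity.

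*Keywords*: $\mathcal{PT}$ symmetry, no-signaling, Lieb–Robinson bound, Bell inequality.

## 1. Introduction

A non-Hermitian Hamiltonian with unbroken $\mathcal{PT}$ symmetry has a real spectrum [1] and generates unitary evolution in the $\mathcal{CPT}$ inner product [2]. Whether the resulting theory is causal has been debated since Lee *et al* obtained signaling by computing probabilities in the conventional inner product [3]. Japaridze, Pokhrel and Wang showed for two qubits that the $\mathcal{CPT}$ product restores no-signaling and the usual Clauser–Horne–Shimony–Holt (CHSH) value [4]; see also [5]. No-signaling was later proved for general product metrics [6]. Barnett showed that non-product metrics give no larger Bell violations [7], and Pati analyzed the signaling caused by operations that do not preserve the metric [8].

These works do not address propagation through an interacting medium. There, causality in Hermitian theory is expressed by the Lieb–Robinson bound [9, 10]. If nearest-neighbor interactions have norm at most $J$, a signal needs a time of order $r/J$ to travel a distance $r$, whatever the dimensions of the sites.

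This bound is known to fail for non-Hermitian evolution with conventionally normalized states [11], which is the prescription that [4] rejects. The closest result within the metric formalism is due to Barch [12]. He proved a Lieb–Robinson bound for correlators when the metric is a product, and noted that converting between the two operator norms can cost a factor exponential in the system size.

In this paper we allow an arbitrary metric and find the shortest signaling time up to constant factors:

| | chain | $\mathbb Z^D$, $D\ge2$ |
|---|---|---|
| Hermitian theory [9] | $r/J$ | $r/J$ |
| $\mathcal{PT}$-symmetric theory, $\mathcal{CPT}$ product | $(\ln r)^2/J$ | $(\ln r)/J$ |

To our knowledge, both the bounds and the examples in the second row are new.

Section 2 fixes the probability rule. Section 3 proves that signaling cannot be faster than the table states, and section 4 constructs Hamiltonians that reach these times. Section 5 applies them to the CHSH game, and section 6 contains the conclusions. Supporting constructions and estimates are in the appendices.

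## 2. $\mathcal{CPT}$ inner product

Let $\mathcal T$ be complex conjugation and $\mathcal P$ a real symmetric involution, and let $H=H^T$ commute with $\mathcal{PT}$. In the unbroken phase there is a symmetric involution $\mathcal C$, commuting with $H$ and $\mathcal{PT}$, such that [2]

$$\langle\phi,\psi\rangle_\eta\equiv(\mathcal{CPT}\phi)^T\psi=\phi^\dagger\eta\,\psi,\qquad \eta=\mathcal{PC}>0,\qquad H^\dagger\eta=\eta H. \tag{1}$$

More generally, we call any $\eta>0$ with $H^\dagger\eta=\eta H$ a *metric*. An *observable* is an operator that is self-adjoint in the product (1).

We write $\|\cdot\|_\eta$ for the norms of this product and $\|\cdot\|$ for the conventional, or Dirac, norm. The $\eta$-norm of an observable $O$ equals its spectral radius, so

$$\|O\|_\eta\le\|O\|. \tag{2}$$

Consider a finite graph of degree at most $g$, with a space of any finite dimension at each site, and

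$$H=\sum_{\text{bonds }e}h_e,\qquad \|h_e\|\le J. \tag{3}$$

On-site terms are included in the $h_e$. The individual $h_e$ need not be observables, and $\eta$ need not factorize.

Alice and Bob hold sites $a$ and $b$ at distance $r\ge2$. Alice acts with operators $U_i$ on her site that conserve probability, meaning $\sum_i\|U_i\psi\|_\eta^2=\|\psi\|_\eta^2$ for all $\psi$. This covers local unitaries and local measurements. At time $t\ge0$, Bob measures a projector $\Pi$ on his site which is an observable.

For $\|\psi\|_\eta=1$, Alice changes Bob's probability by

$$F(t)=\sum_i\langle U_i\psi,\Pi(t)U_i\psi\rangle_\eta-\langle\psi,\Pi(t)\psi\rangle_\eta,\qquad \Pi(t)=e^{iHt}\Pi e^{-iHt}. \tag{4}$$

## 3. No-signaling principle for interacting systems

**Theorem 1.** *For every Hamiltonian (3), every metric and every state,*

$$|F(t)|\le4\|\Pi\|\exp\!\big(-2r\,e^{-2\pi gJt}\big). \tag{5}$$

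*On a chain, moreover,*

$$|F(t)|\le2\|\Pi\|\exp\!\big(2r^{1/2}-2r^{3/4}\big)\qquad\text{for } t\le\frac{\ln^2r}{8\pi J}. \tag{6}$$

The constants depend on neither the metric nor the size of the system. If $\Pi$ is also Hermitian, then $\|\Pi\|\le1$.

*Proof.* We combine (2) with known estimates of nested commutators [13, 14] and with analytic continuation in a strip, a device used for Hermitian dynamics in [15].

Put $\mathcal LO=i[H,O]$. Each $\mathcal L^k\Pi$ is an observable, so (2) bounds its $\eta$-norm by its Dirac norm. A nested commutator of the $h_e$ with $\Pi$ vanishes unless each bond touches $b$ or an earlier bond. If $\nu_k$ counts such sequences of $k$ bonds, then

$$\|\mathcal L^k\Pi\|_\eta\le(2J)^k\nu_k\|\Pi\|.$$

There are at most $gj$ choices for the $j$th bond, so $\nu_k\le g^kk!$. On a chain, a cluster of $j$ bonds can be kept in $j$ ways and enlarged in at most two. This gives $\sum_k\nu_kx^k/k!\le\exp(2e^x-2)$ for $x\ge0$ [14].

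Real-time evolution preserves the $\eta$-norm. Hence $\|\Pi(z)\|_\eta\le G(y)\|\Pi\|$ throughout the strip $|\mathrm{Im}\,z|\le y$, where

$$G(y)=\frac1{1-2gJy}\quad(\text{any graph},\ 2gJy<1),\qquad G(y)=\exp(2e^{2Jy}-2)\quad(\text{chain}).$$

For $k<r$, the operator $\mathcal L^k\Pi$ commutes with every $U_i$. The entire function $F(z)$ therefore has a zero of order at least $r$ at the origin.

The map $z\mapsto\tanh(\pi z/4y)$ sends the open strip conformally onto the unit disc. The Schwarz lemma and the inequality $\tanh x\le\exp(-2e^{-2x})$ give

$$|F(t)|\le2\|\Pi\|G(y)\tanh^r\frac{\pi t}{4y}\le2\|\Pi\|G(y)\exp\!\big(-2re^{-\pi t/2y}\big).$$

The choice $y=1/(4gJ)$ gives (5), and $y=(\ln r)/(4J)$ gives (6). ∎

If the laboratories are uncoupled, every Taylor coefficient of $F$ vanishes. This recovers the exact no-signaling of [4, 6].

## 4. Signaling outside the Lieb–Robinson cone

**Theorem 2.** *There is an absolute constant $C$ with the following property. For every $r\ge2$ and $0<\varepsilon<1$, on the chain or on $\mathbb Z^D$ with $D\ge2$, there is a Hamiltonian (3) on finitely many sites such that:*

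1. *$H=H^T$ has unbroken $\mathcal{PT}$ symmetry and a positive $\mathcal{CPT}$ product (1), with $\mathcal P$ a product of on-site operators.*
2. *Sites $a$ and $b$, at distance $r$, each contain a qubit whose Hermitian operators are all observables.*
3. *Starting from a product state, any state of Alice's qubit arrives unchanged at Bob's qubit, with probability at least $1-\varepsilon$, at a time*

$$T\le\frac{C\ln^2r}{\varepsilon J}\quad(\text{chain}),\qquad T\le\frac{C\ln r}{\varepsilon J}\quad(D\ge2). \tag{7}$$

By flipping her qubit or leaving it alone, Alice thus produces $|F(T)|\ge1-\varepsilon$.

The Hamiltonian has two ingredients. One-way *channels* connect the laboratories and produce a large amplitude by adding up very many orderings of local moves. Hermitian *reservoirs* at the two ends supply the spectral weight that makes a positive metric possible.

We first build a real Hamiltonian with a real metric. Appendix D converts it to the form (1).

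### 4.1. Geometry and parameters

The interactions lie on a tree $\Gamma$ with $M$ sites, degree at most four, and a mirror symmetry exchanging $a$ and $b$. For a subtree $S\ni a$, rooted at $a$, let $n_S(v)$ count $v$ and its descendants in $S$. Choose $\theta\ge1$ so that for each $1\le\ell\le M$ some subtree $S_\ell\ni a$ with $\ell$ sites satisfies

$$\prod_{v\in S_\ell}n_{S_\ell}(v)\le e^{\theta\ell}. \tag{8}$$

For the chain with ends $a$ and $b$, we have $M=r+1$ and can take $\theta=\ln M$. Appendix A gives a tree in $\mathbb Z^2\subset\mathbb Z^D$ with $M=O(r^2)$ and $\theta=48$. It therefore suffices to achieve $T=O(\theta\ln M/\varepsilon)$ with $J$ an absolute constant, and then to rescale $H$.

Set

$$N=\lceil100\theta M\rceil,\quad d=\lceil2\ln N\rceil,\quad K=dN,\quad\omega=\frac1{1500\,\theta d},\quad\kappa=\frac{\varepsilon\omega}{1600}. \tag{9}$$

Then $K\omega\le M/14$. The channels will realize the trigonometric polynomial

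$$f(\varphi)=\big(1-\cos^{2d}(\varphi/2)\big)^N=\sum_{|j|\le K}f_je^{-ij\varphi}.$$

Its coefficients are real and even in $j$, and we put $f_j=0$ for $|j|>K$. Appendix B shows that

$$\sum_jf_jj^p=0\ \ (0\le p<2N),\qquad f_0\ge\tfrac18,\qquad\sum_jf_j^2\le1,\qquad|f_j|\le e^{1-|j|/2d}. \tag{10}$$

### 4.2. Local states and conserved sectors

Each site has an orthonormal basis of *symbols*. A symbol assigns a *color* to each bond at its site. A color is either an arrow along the bond or a label private to one *branch*, where a branch is a channel or a reservoir. There are three kinds of symbols.

- An *idle* symbol has one outgoing arrow, and its other arrows are incoming. There is one such symbol for each bond at the site.
- The *port* symbols $|a,\sigma\rangle$ and $|b,\sigma\rangle$, with $\sigma=0,1$, exist at $a$ and $b$ and have only incoming arrows. They span the two qubits.
- A *busy* symbol belongs to one branch. Each of its colors is an incoming arrow or is private to that branch.

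Idle and port symbols have zero energy. Each branch described below is accompanied by its mirror image. Each also comes in two identical copies, one for each $\sigma$, and we mostly suppress this index.

Every term of $H$ will obey two rules. First, its input and its output each contain a non-idle symbol. Second, it either acts on one site and changes no color, or it acts on a bond whose ends agree on its color before and after, and changes no other color.

Call a bond *cut* if its two ends disagree. Cut bonds and their colors are conserved, as are the forbidden pairs in the clock constructions of [16]. In each sector they divide $\Gamma$ into *pieces* with fixed boundary colors, and the pieces evolve independently.

Within a piece, the path between two non-idle sites carries no arrow. Indeed, the tail of an arrow is idle, and this forces all sites behind it to be idle. A configuration of a piece is therefore of one of three types:

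- all sites are idle;
- one site holds a port symbol and all others are idle;
- the non-idle sites form a connected set that is busy in a single branch.

In the last two cases the idle sites point toward the non-idle ones.

### 4.3. Channels

There is one channel from $a$ to $b$ for each $N\le k\le K$. Write $k=2m+1+\delta$ with $\delta\in\{0,1\}$.

The channel gives each site a *program*, which is a list of events. *Ticks* and *switches* involve one site. *Handshakes* involve two neighbors, and the $i$th handshake of $v$ with $w$ is the same event as the $i$th handshake of $w$ with $v$.

The program has three legs: $a\to b$, then $b\to a$, then $a\to b$. In a leg $x\to y$, each site performs, in a fixed order:

(i) one handshake with each neighbor, the neighbor toward $x$ first;

(ii) a number of ticks;

(iii) one handshake with each neighbor, the neighbor toward $y$ last.

Site $b$ performs a switch after the first leg, and site $a$ performs one after the second.

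These lists generate a partial order on the events. It is acyclic, because one can perform step (i) outward from $x$, then all ticks, then step (iii) inward to $y$. Following bonds toward $x$ or toward $y$ shows that every event of a leg lies between the first event of $x$ and the last event of $y$ in that leg. Hence the order has the form

$$\text{leg 1}<\text{switch}<\text{leg 2}<\text{switch}<\text{leg 3}. \tag{11}$$

**Energies.** Each site owns its ticks and switches, and each handshake is owned by its end nearer to $a$. Choose $q_v\in\{\lfloor m/M\rfloor,\lceil m/M\rceil\}$ with $\sum_vq_v=m$. Fix the numbers of ticks so that $v$ owns $q_v$, $2q_v$ and $q_v$ events in the three legs, with $\delta$ extra ticks in leg 2 if $v$ is $a$ or $b$. This is possible because $q_v\ge49$, while a site owns at most eight handshakes per leg.

An event changes its owner's energy by $2\omega$ in legs 1 and 3, by $-2\omega$ in leg 2, and by $(2\delta-1)\omega$ at a switch. Site $a$ starts with energy $\omega$, and all others start with zero. Then $b$ ends with energy $-\omega$, and all others end with zero. No site energy exceeds $(2q_v+1)\omega\le1$ in modulus.

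By (11), the total energy depends only on how many events have occurred. In units of $\omega$ it runs through

$$1,3,\dots,2m+1;\quad 2m+2\delta,\ 2m+2\delta-2,\dots,-(2m+2\delta);\quad-(2m+1),\dots,-3,-1. \tag{12}$$

There are $2k$ events, and *each integer from $-k$ to $k$ occurs exactly once* in (12).

**Symbols and matrix elements.** The busy symbols of a site are the positions in its program, with two exceptions. The initial position of $v\ne a$ is the idle symbol pointing toward $a$. The final position of $v\ne b$ is the idle symbol pointing toward $b$.

A bond that has seen $c$ handshakes carries the arrow toward $a$ if $c=0$, the arrow toward $b$ if $c=6$, and a private color recording $c$ otherwise. An outgoing arrow then occurs only in the two exceptional positions, as section 4.2 requires.

The Hamiltonian has the site energies on its diagonal. For each event it has a matrix element $1$ from the symbols just before the event to those just after. There is no reverse element.

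**Spectrum.** A configuration of a piece that is busy in this channel fixes a program position for each of its sites. An idle site is at its start or its end according as the bond attaching its idle component to the busy set has $c=0$ or $c=6$.

Choose positions for the sites outside the piece, working outward, so that the handshake counts agree on all bonds. The executed events then form a downward closed set, and each move in the piece adds one event to it. By (12), the energies along any sequence of moves are pairwise distinct.

An entry of the resolvent of the channel block is a sum, over such sequences, of products $\prod_i(E-E_i)^{-1}$. All its poles are therefore simple. Thus *on every piece, the channel block is diagonalizable, with eigenvalues $j\omega$ whose modulus is at most the number of sites in the piece.*

On the whole tree, the resolvent entry from the initial to the final configuration is

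$$\frac{L_k}{\prod_{i=-k}^k(E-i\omega)},\qquad L_k\ge(M/7)^{2k}. \tag{13}$$

Here $L_k$ is the number of orders in which the events can be executed. The lower bound is proved in appendix C.

**Coupling to the ports.** Newton's interpolation formula in the variable $E^2$, together with $f_j=f_{-j}$, gives

$$\sum_j\frac{f_j}{E-j\omega}=\sum_{k=0}^K\frac{c_k}{\prod_{i=-k}^k(E-i\omega)},\qquad c_k=\omega^{2k}\sum_jf_j\prod_{i=0}^{k-1}(j^2-i^2). \tag{14}$$

By (10), $c_k=0$ for $k<N$. Only terms with $|j|\ge k$ contribute to $c_k$, so $|c_k|\le(2K+1)(K\omega)^{2k}$. Hence $|c_k|/L_k\le(2K+1)4^{-k}$.

Put $\alpha_k=\kappa\sqrt{|c_k|/L_k}$, so that $\sum_k\alpha_k^2\le1$. Add an on-site element $\alpha_k$ from the port symbol at $a$ to the initial position of $a$ in channel $k$. Add an on-site element $\alpha_k\,\mathrm{sgn}\,c_k$ from the final position of $b$ to the port symbol at $b$.

By (13) and (14), on the whole tree the channels together have the port-to-port transfer function

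$$\kappa^2\sum_j\frac{f_j}{E-j\omega}. \tag{15}$$

The mirror channels give the same function from $b$ to $a$.

### 4.4. Reservoirs

For each integer $j$ with $|j|\omega\le M$, let $\ell_j=\max(1,\lceil|j|\omega\rceil)$. There is a reservoir $(j,S)$ for every subtree $S\ni a$ with $\ell_j$ sites.

Its configurations are the subtrees $I$ with $a\in I\subseteq S$. The sites of $I$ are busy, and each records which of its children lie in $I$. Bonds inside $I$ have the private color, and all other bonds point toward $a$.

Each busy site has the same energy $u$. Adding a leaf and removing it are two-site moves with the same amplitude, $1/32$ for $j\ge0$ and $-1/32$ for $j<0$. The block is therefore real symmetric on every piece.

Appendix C chooses $u$, with $|u|\le1$, so that the following hold.

- The number $j\omega$ is an eigenvalue, and its normalized eigenvector has squared component $w>0$ on $I=\{a\}$.
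- If $\ell_j=1$, the block is one-dimensional. Otherwise all its eigenvalues have modulus at least $1/4$.
- If $S=S_{\ell_j}$, then $w\ge e^{-24\theta|j|\omega}\ge e^{-|j|/4d}$.

Couple the port symbol at $a$ to the state $\{a\}$ of each reservoir, with a real amplitude $\lambda$ in both directions. For $S=S_{\ell_j}$ take

$$\lambda^2w=\kappa^2s_j,\qquad s_0=\tfrac53f_0,\qquad s_j=2|f_j|+e^{-|j|}\quad(j\ne0). \tag{16}$$

Note that $s_j>|f_j|$ for all $j$. For the remaining subtrees, take nonzero amplitudes whose squares sum to at most $\kappa^2$. Since $s_j\le7e^{-|j|/2d}$ by (10),

$$\sum\lambda^2\le7\kappa^2(1+8d)+\kappa^2\le64\kappa^2d\le1. \tag{17}$$

This completes the definition of $H$, and we check that its terms are bounded. On a bond, the handshakes form a partial permutation matrix, and the reservoir moves have norm at most $1/32$. On a site there are five contributions of norm at most one: energies, ticks and switches, channel entries, channel exits, and reservoir couplings. Absorbing each on-site term into one bond gives (3) with $J=12$.

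### 4.5. The metric

We need a metric in every sector, including those that the protocol never visits. Fix a piece and its boundary colors. Split its space as $V_0\oplus V_1$, where $V_0$ is spanned by the configurations containing a port symbol. Then

$$H=\begin{pmatrix}0&Y\\X&H_1\end{pmatrix}.$$

Here $H_1$ is a direct sum of channel blocks, reservoir blocks and a zero block. It is real and diagonalizable, with real spectrum. If $V_0=0$, any real inner product that makes the eigenspaces orthogonal will do.

Otherwise all boundary arrows point into the piece, and $V_0$ contains one configuration for each port in the piece and each $\sigma$. Let $Q_E$ be the spectral projectors of $H_1$, and put

$$W_E=YQ_EX.$$

We give $V_0$ the Dirac product and declare $V_0$ and the eigenspaces of $H_1$ mutually orthogonal. It remains to define the product within each eigenspace.

*Case 1: $E$ is not an eigenvalue of a channel block.* The eigenspace lies in the symmetric blocks, on which $Y=X^T$. We keep the Dirac product on it.

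*Case 2: $E=j\omega$ is an eigenvalue of a channel block.* We first show that $W_E>0$. The piece has at least $\ell_j$ sites, so for each of its ports it contains a complete reservoir with index $j$. The reservoirs thus contribute to $W_E$ a diagonal matrix with strictly positive entries.

A channel contributes only by leading from one port to the other, and this requires handshakes on every bond of $\Gamma$. On a proper piece, $W_E$ is therefore diagonal and positive. On the whole tree, (15) and (16) give

$$W_E=\kappa^2\begin{pmatrix}s_j'&f_j\\f_j&s_j'\end{pmatrix},\qquad s_j'\ge s_j>|f_j|, \tag{18}$$

which is again positive definite.

Since $W_E$ is invertible, every vector of the eigenspace is uniquely of the form $Q_EXx+\xi$, with $x\in V_0$ and $Y\xi=0$. Define

$$\langle Q_EXx+\xi,\ Q_EXx'+\xi'\rangle=x^\dagger W_Ex'+\xi^\dagger\xi'.$$

This product is positive. It also satisfies $\langle Q_EXx,\zeta\rangle=x^\dagger Y\zeta$ for every $\zeta$ in the eigenspace.

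In both cases $H_1$ is self-adjoint and $Y$ is the adjoint of $X$, so $H$ is self-adjoint. Taking tensor products over pieces and the direct sum over sectors gives a real metric $\eta$ on the full space.

An operator on a port qubit, extended by zero to the other symbols, acts only within the spaces $V_0$. There the product is the Dirac one, so every Hermitian operator on either qubit is an observable.

### 4.6. Transfer of the qubit

Start with Alice's qubit in any state and all other sites idle, pointing toward $a$. No bond is cut. Let $A(t)$ be the $2\times2$ block of $e^{-iHt}$ between the two ports, which is the same for both values of $\sigma$. Unitarity gives $\|A(t)\|\le1$.

Eliminating $V_1$ from the Schrödinger equation gives

$$\dot A(t)=-\int_0^t\sum_EW_E\,e^{-iE(t-s)}A(s)\,ds,\qquad A(0)=1. \tag{19}$$

At $E=0$, equation (18) holds with $s_0'=s_0=5f_0/3$, because no other reservoir has a zero eigenvalue. Hence $\Omega=W_0^{1/2}$ has the eigenvalue $\Omega_-=\kappa\sqrt{2f_0/3}$ on $(1,-1)$ and the eigenvalue $2\Omega_-$ on $(1,1)$. At the time

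$$T=\pi/\Omega_-\le11/\kappa,$$

the matrix $\cos\Omega T$ exchanges the two ports exactly.

The other energies are a small perturbation. By (10) and the Cauchy–Schwarz inequality, $\sum_{j\ne0}|f_j|/|j|\le2$. Adding the contributions of the channels, the one-site reservoirs and the larger reservoirs, in this order, we find

$$\Lambda\equiv\sum_{E\ne0}\frac{\|W_E\|}{|E|}\le\frac{2\kappa^2}\omega+\frac{5\kappa^2}\omega+4\cdot64\kappa^2d\le\frac{8\kappa^2}\omega.$$

Integrating (19) once gives

$$A(t)+\Omega^2\int_0^t(t-s)A(s)\,ds=1-Z(t),\qquad Z(t)=\int_0^t\sum_{E\ne0}W_E\frac{1-e^{-iE(t-s)}}{iE}A(s)\,ds,$$

with $\|Z(t)\|\le2\Lambda t$. Solving for $A$ in terms of $Z$,

$$A(t)=\cos\Omega t-Z(t)+\int_0^t\Omega\sin\big(\Omega(t-s)\big)Z(s)\,ds.$$

Since $\|\Omega\|T=2\pi$, it follows that

$$\|A(T)-\cos\Omega T\|\le(2+2\pi)\Lambda T\le800\,\kappa/\omega=\varepsilon/2.$$

The qubit therefore arrives with probability $p=|A_{ba}(T)|^2\ge1-\varepsilon$. By (9), $T=O(\theta\ln M/\varepsilon)$. Together with appendix D, this proves Theorem 2. ∎

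The result does not depend on our choice of metric. Let $\Pi_a$ and $\Pi_b$ project onto the two qubits. The initial state is an eigenvector of $\Pi_ae^{iHT}\Pi_be^{-iHT}$, with eigenvalue $A_{ab}(-T)A_{ba}(T)$. This eigenvalue is the arrival probability in *every* metric for which $\Pi_a$ and $\Pi_b$ are observables.

## 5. The CHSH game

Give Alice an additional uncoupled qubit, and let her prepare it in a Bell state with her port qubit. The initial state is still a product over sites. At time $T$ she measures the additional qubit, and Bob measures his port qubit, both with the standard CHSH settings [17]. If Bob finds no port symbol, he outputs $+1$, so that no round is discarded.

With probability $p$ they hold a Bell pair. In the remaining rounds Alice's qubit is maximally mixed, because the two non-arrival vectors, for $\sigma=0$ and $\sigma=1$, are orthogonal and have equal norm. Those rounds contribute zero to every correlator.

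The CHSH value is thus $2\sqrt2\,p$, and the winning probability is

$$P_{\rm win}=\frac12+\frac p{2\sqrt2}\ge\cos^2\frac\pi8-\frac\varepsilon{2\sqrt2}.$$

The value $\cos^2(\pi/8)$ of [4] is approached in the time (7), without any entanglement shared in advance. Under a Hermitian Hamiltonian of the form (3), building correlations of fixed size from a product state takes a time of order $r/J$ [10].

## 6. Discussion

We have determined how much causality the $\mathcal{CPT}$ prescription guarantees for local Hamiltonians. Uncoupled observers cannot signal, and coupled observers are subject to a light cone that is independent of the metric. The radius of this cone grows as $e^{c\sqrt{Jt}}$ on a chain and as $e^{cJt}$ in higher dimensions, and only the constants $c$ can be improved.

This is compatible with the similarity of $H$ to the Hermitian operator $\eta^{1/2}H\eta^{-1/2}$. In our examples that transformation leaves the two qubits unchanged. The Lieb–Robinson bound then shows that, on the chain and at fixed $\varepsilon$, any nearest-neighbor form of the Hermitian operator needs terms of norm at least of order $Jr/\ln^2r$. A finite signal velocity is therefore an additional assumption in $\mathcal{PT}$-symmetric theory, which can be secured, for example, by a suitable product metric [12].

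Our examples have position-dependent couplings, and the dimension of a site grows with $r$. It is $O(r\ln^4r)$ on the chain, and finite but much larger for $D\ge2$. Neither feature affects the Hermitian bound or Theorem 1. We have not shown that the times (7) can be reached with a fixed site dimension or with translation invariance.

## Appendix A. A tree in the square lattice

Lattice trees with very many growth orders were introduced by Bouch [18] to study complex-time evolution. We need a version that satisfies (8) at every size.

Let $\nu(x)$ be the exponent of $2$ in $x$, with $\nu(0)=\infty$. In the square $\{0,\dots,2^i-1\}^2$, let the parent of $(x,y)\ne(0,0)$ be $(x-1,y)$ if $\nu(x)\le\nu(y)$, and $(x,y-1)$ otherwise. Smaller squares at the origin are subtrees.

Call $\max(\nu(x),\nu(y))$ the level of a site, and assign level $i$ to the axes. Levels do not decrease toward the root. A step from a site of level at most $j<i$ stays inside its dyadic square of side $2^{j+1}$. A site of level $j$ therefore has $n(v)\le4^{j+1}$, and there are at most $2\cdot4^i2^{-j}$ such sites. Hence

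$$\sum_v\ln n(v)\le4^i\sum_{j\ge0}2^{1-j}(j+1)\ln4\le12\cdot4^i.$$

Choose $i$ with $2^{i+1}\le r+1<2^{i+2}$. Place this square at $a=(0,0)$ and its mirror image at $b=(r,0)$, and join them along the bottom row. Then $M\le4^{i+1}$.

For $\ell\le4^i$, take any rooted $\ell$-site subtree of the smallest corner square with at least $\ell$ sites. That square has fewer than $4\ell$ sites, so the sum of logarithms is at most $48\ell$.

For $\ell>4^i$, take any rooted $\ell$-site subtree of $\Gamma$. The sites off the bottom row contribute at most $24\cdot4^i$. The bottom row contributes at most $2^{i+2}\ln4^{i+1}\le6\cdot4^i$. Thus (8) holds with $\theta=48$.

## Appendix B. The polynomial $f$

The function $f$ vanishes to order $2N$ at the origin, which gives the first relation in (10).

On the real axis $0\le f\le1$, so Parseval's identity gives $\sum_jf_j^2\le1$. Where $\cos\varphi\le0$, we have $\cos^{2d}(\varphi/2)\le2^{-d}\le1/N$, so $f\ge(1-1/N)^N\ge1/4$. Hence $f_0\ge1/8$.

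Now let $\varphi=x+iy$ with $|y|\le1/2d$, and put $\zeta=\cos^2(\varphi/2)$. Then

$$2\zeta=1+\cos x\cosh y-i\sin x\sinh y,\qquad2|\zeta|=\cos x+\cosh y.$$

If $\cos x\le0$, then $|\zeta|^d\le0.6^d\le1/N$, so $|f|\le e$.

If $\cos x\ge0$, then $|\arg\zeta^d|\le d\sinh(1/2d)\le0.53$ and $|\zeta|^d\le e^{1/16d}\le1.1$. Therefore $|\zeta^d|\le2\cos(\arg\zeta^d)$, which implies $|1-\zeta^d|\le1$ and $|f|\le1$.

Shifting the contour in the Fourier integral by $\pm i/2d$ gives the last bound in (10).

## Appendix C. Counting estimates

We use the hook formula [19]: a rooted tree with $n$ vertices has $n!/\prod_vn(v)$ orderings in which every vertex precedes its descendants.

**Proof of the bound in (13).** Count only the executions in which each leg performs all of step (i), then all ticks, then all of step (iii).

The $M-1$ handshakes of step (i) are ordered as a rooted tree, since each except the first has exactly one immediate predecessor. Root $\Gamma$ at the starting point of the leg. A handshake of $v$ with a child has at most $n_\Gamma(v)$ descendants, itself included, and $v$ has at most four children. By (8) and the mirror symmetry, step (i) has at least

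$$(M-1)!\,e^{-4\theta M}\ge(M/e)^{M-1}e^{-4\theta M}$$

orderings. Reversing time gives the same bound for step (iii).

Within a leg, the tick numbers $p_v$ satisfy $\max p_v\le2\min p_v$, because $q_v\ge49$. If their sum is $n$, the ticks have $n!/\prod_vp_v!\ge(M/2e)^n$ orderings.

There are $2k-2$ events other than switches, and $k\ge100\theta M$. Hence

$$L_k\ge(M/2e)^{2k-2}e^{-24\theta M}\ge(M/2e)^{2k}e^{-0.26k}\ge(M/7)^{2k}.$$

**Reservoir eigenvalues.** Put $E=j\omega$ and $\ell=\ell_j$. If $\ell=1$, take $u=E$. For $E<-1$, negate the block constructed for $-E$. It remains to treat $E>1$, for which $\ell/2<E\le\ell$.

A configuration $I$ has at most $4|I|$ available moves. The reservoir matrix $B$ therefore lies between the diagonal matrices $(u-\frac18)|I|$ and $(u+\frac18)|I|$. Its largest eigenvalue lies in $[u\ell,(u+\frac18)\ell]$. By continuity, it equals $E$ for some $u\in[E/\ell-\frac18,\,E/\ell]\subset[\frac38,1]$. For this $u$ we have $B\ge1/4$.

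By the Perron–Frobenius theorem, the normalized top eigenvector $\phi$ is strictly positive. There are at most $2^\ell$ configurations, so some $I$ has $\phi_I\ge2^{-\ell/2}$. Put $n=|I|-1$.

If $S=S_\ell$, the hook formula and (8) give at least $n!\,e^{-\theta\ell}$ ways to grow $I$ from $\{a\}$. All entries of $B$ are nonnegative, so

$$\phi_{\{a\}}=E^{-n}(B^n\phi)_{\{a\}}\ge\frac{n!}{\ell^n}\,32^{-\ell}e^{-\theta\ell}2^{-\ell/2}\ge e^{-(\theta+5)\ell}.$$

Therefore $w=\phi_{\{a\}}^2\ge e^{-12\theta\ell}\ge e^{-24\theta E}$.

## Appendix D. The operators $\mathcal P$, $\mathcal T$ and $\mathcal C$

Add a two-valued label $\pm$ to every site. Let each on-site or bond term of section 4 act as before when all its sites have label $+$, as its transpose when all have label $-$, and as zero otherwise. Call the result $H'$. The norms of the terms are unchanged.

Labels are conserved, and a bond between unequal labels acts as a cut. On each piece, $H'$ is the matrix of section 4.5 or its transpose. If $\eta$ is the real metric of a piece, then $\eta^{-1}$ is a metric for the transpose. Assemble these into $\eta'$, using $\eta$ on $+$ pieces and $\eta^{-1}$ on $-$ pieces. The Hermitian qubit operators remain observables.

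Let $\tau_v$ flip the label at $v$, and put $\mathcal P=\prod_v\tau_v$. Then

$$\mathcal PH'\mathcal P=H'^T,\qquad\mathcal P\eta'\mathcal P=\eta'^{-1}.$$

It follows that $\mathcal C'=\mathcal P\eta'$ is a real involution that commutes with $H'$ and satisfies $\mathcal C'^T=\mathcal P\mathcal C'\mathcal P$.

Finally, let $R=\prod_v(1+i\tau_v)/\sqrt2$. This is a symmetric product of on-site unitaries, with $R^2=i^M\mathcal P$. For any real matrix $O$ with $O^T=\mathcal PO\mathcal P$, the matrix $ROR^{-1}$ is symmetric and commutes with $\mathcal{PT}$. Hence

$$H=RH'R^{-1},\qquad\mathcal C=R\,\mathcal C'R^{-1}$$

satisfy (1), with $\mathcal{PC}=R\eta'R^{-1}>0$.

The antilinear involution $\mathcal{PT}$ preserves the norm of this product and commutes with $H$ and $\mathcal C$. There is thus an orthonormal basis of $\mathcal{PT}$-invariant common eigenvectors $\psi_n$. The symmetry is unbroken, and $\mathcal C=\sum_n\psi_n\psi_n^T$, as prescribed in [2, 4].

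The rotation $R$ preserves locality, norms, product states and the qubit operators. Starting with all labels $+$ and applying $R$ reproduces the dynamics of section 4.6.
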